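# Nonabelian free solvable groups of rank at least three fail the congruence subgroup property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Ezra proved that the free metabelian group of rank two does not have the congruence subgroup property. We prove the same for the free solvable group of every rank $m\ge3$ and every derived length $r\ge2$. In each case the congruence kernel maps onto $\widehat{\mathbb Z}^{\mathbb N}$. For free metabelian groups of rank $m\ge 4$, where the kernel was known to be abelian but not known to be nontrivial, we determine it exactly in terms of $K_2$ of finite group rings.

## 1. Introduction

Let $G$ be a finitely generated group and $\Gamma=\operatorname{Aut}(G)$. For a characteristic subgroup $K\le G$ of finite index, put $\Gamma[K]=\ker(\Gamma\to\operatorname{Aut}(G/K))$. The group $G$ has the *congruence subgroup property* (CSP) if every finite-index subgroup of $\Gamma$ contains some $\Gamma[K]$. Equivalently, the *congruence kernel*
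$$C(G)=\ker\big(\widehat\Gamma\to\operatorname{Aut}(\widehat G)\big)=\bigcap_K\overline{\Gamma[K]}$$
is trivial. Write $\Phi_{m,r}=F_m/F_m^{(r)}$ for the free solvable group of rank $m$ and derived length $r$.

### Previous results

Classically, $\mathbb Z^m=\Phi_{m,1}$ has the CSP for $m\ge3$ but not for $m=2$; see [BMS]. For $r\ge2$ the best known results are the following.

* Ben-Ezra [B1] proved that $\Phi_{2,2}$ does not have the CSP. Chen and Deligne [CD] gave an arithmetic refinement.
* Ben-Ezra and Lubotzky [BL] proved that $C(\Phi_{2,2})$ is the free profinite group $\widehat F_\omega$ of countable rank, and that $C(\Phi_{3,2})$ contains $\widehat F_\omega$.
* For $m\ge4$, Ben-Ezra [B2, B3] proved that $C(\Phi_{m,2})$ is abelian, and that the analogous kernel for the subgroup of IA-automorphisms is not finitely generated. Both papers explicitly leave open whether $C(\Phi_{m,2})$ is finitely generated, and even whether it is trivial.

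For $r\ge3$ and $m\ge2$, to my knowledge no case had been decided. The method of [BL] needs a finite group that is not involved in $\operatorname{Aut}(\widehat\Phi_{m,r})$, and for $r\ge3$ there is none [BL, Proposition 5.4].

### New results

**Theorem A.** *Let $F$ be a free group of finite rank $m\ge3$. Let $R\lhd F$ be such that $F/R$ is isomorphic to a finite-index subgroup of $\Phi_{k,l}$ for some $k\ge2$ and $l\ge1$. Then $C(F/R')$ maps continuously onto $\widehat{\mathbb Z}^{\mathbb N}$. In particular, $C(F/R')$ is not topologically finitely generated, and $F/R'$ does not have the CSP.*

**Corollary.**

1. *For all $m\ge3$ and $r\ge2$, the group $C(\Phi_{m,r})$ maps onto $\widehat{\mathbb Z}^{\mathbb N}$. Thus a free solvable group of finite rank at least $3$ has the CSP if and only if it is abelian.*
2. *No free metabelian group of finite rank at least $2$ has the CSP.*
3. *For every $r\ge2$, no proper finite-index subgroup of $\Phi_{2,r}$ containing $\Phi_{2,r}^{(r-1)}$ has the CSP. This includes all subgroups of index $2$.*

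*Proof.* For (1), take $R=F^{(r-1)}$. Part (2) follows from (1) and [B1]. For (3), take $R=F_2^{(r-1)}$ and let $F$ be the preimage of the subgroup in $F_2$. By Schreier's formula, $F$ has rank at least $3$. ∎

**Theorem B.** *For every $m\ge4$ there is an isomorphism of profinite groups*
$$C(\Phi_{m,2})\;\cong\;\varprojlim_n\ \frac{K_2\big((\mathbb Z/n)[(\mathbb Z/n)^m]\big)}{\big\langle\,\{\pm g,\pm h\}:\ g,h\in(\mathbb Z/n)^m\,\big\rangle},$$
*where $\{\ ,\ \}$ is the Steinberg symbol and the integers $n$ are ordered by divisibility.*

We do not settle the conjecture of [B1] that $\Phi_{2,r}$ itself fails the CSP for $r\ge3$. These are now the only finitely generated free solvable groups for which the question is undecided.

### Method and credits

The Fox Jacobian gives a homomorphism $\kappa$ from $C(G)$ to an inverse limit of relative $SK_1$-groups (§4). For Theorem A, we use the Ore condition to construct many automorphisms, and we arrange that they satisfy Steinberg relations in the congruence completion. We then detect the resulting elements of $C(G)$ by differential forms (§5). For Theorem B, we show that $\kappa$ is an isomorphism (§6).

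The link between congruence kernels and K-theory goes back to [BMS]. It was developed for polynomial rings by Kassabov and Nikolov [KN], and applied to IA-automorphisms in [B2]. Our use of finite-index subgroups is in the spirit of [GL]. The variable-by-variable factorization in §6 follows the strategy of [BM] and [B3]. That section also uses one lemma from [B2].

## 2. Jacobians

Let $F=\langle x_1,\dots,x_m\rangle$ and $R$ be as in Theorem A. Put
$$Q=F/R,\qquad G=F/R',\qquad \Gamma=\operatorname{Aut}(G),\qquad \Lambda=\mathbb ZQ .$$
Since $Q$ is torsion-free and solvable, $\Lambda$ and $\mathbb F_pQ$ are domains [KLM], and $\Lambda$ satisfies the left and right Ore conditions [Le].

Group rings carry the topology defined by their two-sided ideals of finite index, and a hat denotes completion. For a finitely generated group this topology has a countable base. Ring homomorphisms are automatically continuous.

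Let $\sigma$ be the column with entries $\sigma_i=x_i-1\in\Lambda$, and let $\mathbf e_1,\dots,\mathbf e_m$ be the standard rows. For $f\in G$, let $\bar f$ be its image in $Q$ and $Df\in\Lambda^m$ its row of Fox derivatives. Thus $Dx_i=\mathbf e_i$ and $D(ff')=Df+\bar f\,Df'$.

We use the Magnus embedding in the following two forms [Ro]; both are stated in [B1].

* The map $f\mapsto(\bar f,Df)$ is a bijection from $G$ onto $\{(q,v)\in Q\times\Lambda^m: v\sigma=q-1\}$.
* If $S\lhd F$, then an element of $S$ whose Fox derivatives vanish in $(\mathbb Z/n)[F/S]$ lies in $S'S^n$.

So $D$ identifies $R/R'$ with $M=\{v\in\Lambda^m:v\sigma=0\}\ne0$, and conjugation by $f$ becomes left multiplication by $\bar f$. If $f$ lies in an abelian normal subgroup of $G$, then $(\bar f-1)^2M=0$, so $\bar f=1$. Hence $R/R'$ is characteristic in $G$, and $\Gamma$ acts on $Q$ and on $\Lambda$.

Automorphisms act on the right. The *Jacobian* $J(\alpha)$ of $\alpha\in\Gamma$ is the matrix with rows $D(x_i^\alpha)$. The chain rule reads
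$$J(\alpha\alpha')=J(\alpha)^{\alpha'}J(\alpha').\tag{1}$$
Using $J$, we identify $\ker(\Gamma\to\operatorname{Aut}Q)$ with
$$\mathcal I=\{g\in GL_m(\Lambda):g\sigma=\sigma\}.$$
The matrix $g$ acts on $G$ by $(q,v)\mapsto(q,vg)$. We call a sequence of invertible matrices *null* if it converges entrywise to the identity matrix.

**Lemma 1.**

(a) *For each finite-index ideal $\mathfrak j\subset\Lambda$ there is $K$ such that $J(\alpha)\equiv1 \pmod{\mathfrak j}$ for all $\alpha\in\Gamma[K]$.*

(b) *If $f_\nu\in R/R'$ and $Df_\nu\to0$, then $f_\nu\to1$ in the profinite topology of $G$.*

(c) *A sequence in $\mathcal I$ is null if and only if it eventually lies in each $\Gamma[K]$.*

*Proof.* (a) Reducing $(\bar f,Df)$ modulo $\mathfrak j$ gives a homomorphism from $G$ to a finite group. Take $K$ inside its kernel.

(b) Let $\varphi:G\to E$ be a finite quotient, of order $n$. The group $P=E/\varphi(R/R')$ is a quotient of $Q$. Put $S=\ker(F\to P)$. Then $F\to E$ kills $S'S^n$. For large $\nu$, the row $Df_\nu$ vanishes over $(\mathbb Z/n)[P]$, so $\varphi(f_\nu)=1$.

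(c) One direction is (a). The other follows from (b), since $D(x_i^gx_i^{-1})=\mathbf e_i(g-1)$ for $g\in\mathcal I$. ∎

## 3. K-theory of Laurent polynomial rings

Let $L$ be a free abelian group of finite rank, written multiplicatively. Put
$$B=\mathbb ZL,\qquad \mathfrak b_n=\ker\big(B\to(\mathbb Z/n)[L/L^n]\big).$$
The ideals $\mathfrak b_n$ are cofinal among the finite-index ideals of $B$.

We use the standard notions of [Mi]. In particular, $GL_d(B,\mathfrak b)$ is the kernel of reduction modulo $\mathfrak b$, and $E_d(B,\mathfrak b)$ is the normal closure in $E_d(B)$ of the elementary matrices with off-diagonal entry in $\mathfrak b$. We write $\mathsf x_{ij}(a)$ for the generators of the Steinberg group, and $K_2(d,A)=\ker(St_d(A)\to E_d(A))$.

Put $\mathsf w(u)=\mathsf x_{12}(u)\mathsf x_{21}(-u^{-1})\mathsf x_{12}(u)$ and $\mathsf h(u)=\mathsf w(u)\mathsf w(-1)$. The symbol of two units of a commutative ring is
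$$\{u,v\}=\mathsf h(uv)\mathsf h(u)^{-1}\mathsf h(v)^{-1}=\prod_{s=1}^{18}\mathsf x_{i_sj_s}(a_s).\tag{2}$$
Here $\{i_s,j_s\}=\{1,2\}$, and each $a_s$ is a signed Laurent monomial in $u,v$. Any other pair of indices gives the same element [Mi, §9].

We need the following standard results.

* **(K1)** For a finite commutative ring $A$, the group $K_2(A)$ is generated by symbols [SD], and so is finite. The map $K_2(d,A)\to K_2(A)$ is an isomorphism for $d\ge3$ [vdK].
* **(K2)** $SL_d(B)=E_d(B)$ for $d\ge3$ [Su]. The group $K_2(B)$ is generated by the symbols $\{u,v\}$ with $u,v\in\pm L$. The latter follows from $K_2(\mathbb Z)=\langle\{-1,-1\}\rangle$ and the fundamental theorem of K-theory for regular rings [We, Chapter V].
* **(K3)** The sequence $K_2(B)\to K_2(B/\mathfrak b_n)\xrightarrow{\partial}SK_1(B,\mathfrak b_n)\to SK_1(B)$ is exact [Mi, §6]. To compute $\partial$ on a Steinberg word, lift its coefficients to $B$ and multiply the corresponding elementary matrices.

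It follows that
$$S_n:=SK_1(B,\mathfrak b_n)\cong K_2(B/\mathfrak b_n)\big/\langle\{\pm L,\pm L\}\rangle\tag{3}$$
is a finite abelian group, which we write additively. Set
$$\mathcal K(L)=\varprojlim_n S_n .$$
For $g\in GL(B,\mathfrak b_n)$, let $[g]_n\in S_n$ be the class of $g\cdot\operatorname{diag}(\det g^{-1},1,1,\dots)$. This is a homomorphism. It is invariant under conjugation by $GL(B)$, by the relative Whitehead lemma.

**Lemma 2.**

(a) *An automorphism of $L$ that is trivial on $L/L^n$ acts trivially on $S_n$.*

(b) *If $X,Y$ are rectangular matrices over $B$, with $X\equiv0\pmod{\mathfrak b_n}$ and $1+XY$ invertible, then $[1+XY]_n=[1+YX]_n$.*

(c) *For $d\ge3$, the map $SL_d(B,\mathfrak b_n)\to S_n$ is onto, with kernel $E_d(B,\mathfrak b_n)$.*

*Proof.* Part (a) follows from (3). Part (b) follows from the identity
$$\begin{pmatrix}1&0\\Y&1\end{pmatrix}\begin{pmatrix}1+XY&X\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-Y&1\end{pmatrix}=\begin{pmatrix}1&X\\0&1+YX\end{pmatrix}.$$

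In (c), surjectivity follows from (K1) and (3). Suppose $[h]_n=0$, and lift $h$ to $St_d(B)$ using (K2). The image of this lift in $St_d(B/\mathfrak b_n)$ lies in $K_2(d,B/\mathfrak b_n)$ and is killed by $\partial$. By (K1)–(K3), it is a product of symbols of units of $B$. After correcting the lift by these symbols, it lies in the kernel of $St_d(B)\to St_d(B/\mathfrak b_n)$. That kernel is normally generated by the $\mathsf x_{ij}(b)$ with $b\in\mathfrak b_n$. So $h\in E_d(B,\mathfrak b_n)$. ∎

For an idempotent $\varepsilon\in\widehat B$ and $y,z\in L$, let $\{y,z\}_\varepsilon\in\mathcal K(L)$ be the element whose $n$-th component is
$$\partial\{1-\varepsilon+\varepsilon y,\ 1-\varepsilon+\varepsilon z\},$$
with the symbol taken over $B/\mathfrak b_n$. The next lemma is a form of the classical map $d\log$ on $K_2$.

**Lemma 3.** *For each alternating bilinear form $\omega:L\times L\to\mathbb Z$, there is a continuous homomorphism $\ell:\mathcal K(L)\to\widehat B/\widehat{\mathbb Z}$ such that*
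$$\ell(\{y,z\}_\varepsilon)=2\,\omega(y,z)\,\varepsilon .$$
*The additive group $\widehat B/\widehat{\mathbb Z}$ is torsion-free.*

*Proof.* Let $A=B/\mathfrak b_n$, and let $\Omega_A^2$ be its module of Kähler $2$-forms over $\mathbb Z$. Define
$$c(g,h)=\operatorname{tr}(g^{-1}dg\wedge dh\,h^{-1}),\qquad g,h\in E(A).$$
This is a $2$-cocycle for the trivial action. Indeed, $c(g,h)+c(gh,k)$ and $c(g,hk)+c(h,k)$ both equal
$$c(g,h)+c(h,k)+\operatorname{tr}(g^{-1}dg\wedge h\,dk\,k^{-1}h^{-1}).$$

Since $St(A)$ is the universal central extension of $E(A)$, we obtain a homomorphism $K_2(A)\to\Omega_A^2$, natural in $A$. The symbol $\{u,v\}$ is the commutator of lifts of $g=\operatorname{diag}(u,u^{-1},1)$ and $h=\operatorname{diag}(v,1,v^{-1})$ [Mi, §§8–9]. It therefore maps to
$$c(g,h)-c(h,g)=2\,\frac{du}{u}\wedge\frac{dv}{v}.$$

We have $d(z^n-1)=nz^{n-1}dz$, so $\Omega_A^2\cong A\otimes\bigwedge^2L$ by means of logarithmic differentials. Hence $\frac{dy}y\wedge\frac{dz}z\mapsto\omega(y,z)$ defines an $A$-linear map $\Omega_A^2\to A$. The composite $K_2(A)\to A$ sends $\{\pm L,\pm L\}$ into $\mathbb Z/n$. Passing to the limit over $n$ gives $\ell$. The stated formula holds because idempotents have zero differential.

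Finally, $\widehat B/\widehat{\mathbb Z}$ is isomorphic to the augmentation ideal of $\widehat B=\varprojlim\widehat{\mathbb Z}[L/L^n]$, which is torsion-free. ∎

## 4. An invariant of the congruence kernel

Let $Q_1\lhd Q$ have finite index $d$, with coset representatives $t_1=1,t_2,\dots,t_d$. Let $\theta:Q_1\to L$ be its maximal torsion-free abelian quotient, and let $B=\mathbb ZL$. The induced representation is the ring homomorphism $\beta:\Lambda\to M_d(B)$ given on $Q$ by
$$\beta(q)_{ij}=\begin{cases}\theta(t_iqt_j^{-1})&\text{if }t_iqt_j^{-1}\in Q_1,\\0&\text{otherwise.}\end{cases}$$
We apply $\beta$ to matrices entry by entry, and we extend it to completions.

**Proposition 4.** *For each $n$ there is a subgroup $\Gamma_n$ of the form $\Gamma[K]$ on which*
$$\kappa_n(\alpha)=[\beta(J(\alpha))]_n$$
*defines a homomorphism to $S_n$. These homomorphisms induce a continuous homomorphism $\kappa:C(G)\to\mathcal K(L)$.*

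*An element $\xi=(\xi_n)$ of $\mathcal K(L)$ lies in the image of $\kappa$ if there is a null sequence $(g_\nu)$ in $\mathcal I$ such that, for each $n$, we have $\kappa_n(g_\nu)=\xi_n$ for all large $\nu$.*

*Proof.* By Lemma 1(a), we can choose $K$ so small that every $\alpha\in\Gamma[K]$ satisfies $\beta(J(\alpha))\equiv1\pmod{\mathfrak b_n}$. Shrinking $K$, we may also assume that $\alpha$ induces the identity on the finite group $Q/\theta^{-1}(L^n)$.

Such an $\alpha$ preserves $Q_1$ and acts on $L$, trivially modulo $L^n$. Also $t_i^\alpha=z_it_i$ with $z_i\in Q_1$. Put $Z=\operatorname{diag}(\theta(z_i))$. The definition of $\beta$ gives
$$\beta(\lambda)^\alpha=Z\,\beta(\lambda^\alpha)\,Z^{-1}\qquad(\lambda\in\Lambda).$$
By conjugation invariance and Lemma 2(a), we get $[\beta(g^\alpha)]_n=[\beta(g)]_n$ whenever $g\in GL_m(\Lambda)$ and $\beta(g)\equiv1\pmod{\mathfrak b_n}$. By (1), $\kappa_n$ is a homomorphism.

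Since $S_n$ is finite, $\ker\kappa_n$ has finite index in $\Gamma$. So $\kappa_n$ extends continuously to the closure of $\Gamma_n$ in $\widehat\Gamma$, which contains $C(G)$. The restrictions to $C(G)$ are compatible as $n$ varies, and they define $\kappa$.

For the last claim, take a cluster point of $(g_\nu)$ in the compact group $\widehat\Gamma$. It lies in $C(G)$ by Lemma 1(c), and it maps to $\xi$. ∎

## 5. Proof of Theorem A

It suffices to show that $C(G)$ maps onto $\mathbb Z_p^{\mathbb N}$ for each prime $p$. The product of these maps is then onto $\widehat{\mathbb Z}^{\mathbb N}$, because a closed subgroup of an abelian profinite group is the product of its Sylow subgroups. Fix $p$.

Regard $Q$ as a finite-index subgroup of $\Phi=\Phi_{k,l}$. Put
$$\bar\Phi=\Phi/\Phi^{(l-1)},\qquad N=Q\cap\Phi^{(l-1)} .$$
Then $N$ is a nontrivial abelian normal subgroup of $Q$. Fox derivatives with respect to the generators of $\Phi$ embed $N$ in $(\mathbb Z\bar\Phi)^k$, and conjugation becomes left multiplication. Since $\mathbb Z\bar\Phi$ is a domain, we obtain:

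> $(*)$ If $1\ne z\in N$ and $q_0,\dots,q_t\in Q$ lie in distinct cosets of $N$, then the elements $q_izq_i^{-1}$ are $\mathbb Z$-linearly independent in $N$.

The group $N$ is torsion-free of rank at least $2$. For $l=1$ this holds because $N=Q\cong\mathbb Z^k$. For $l>1$ it follows from $(*)$.

### Step 1. Automorphisms from the Ore condition

We construct a $2\times m$ matrix $W$ and an $m\times2$ matrix $U$ over $\Lambda$, and an element $\delta\in\Lambda$, such that
$$W\sigma=0,\qquad WU=\delta I_2,\qquad \delta\notin p\Lambda.\tag{4}$$

Number the generators so that $\sigma_1\ne0$. For $j=2,3$, the left Ore condition gives $\xi_j\sigma_j=\eta_j\sigma_1$ with $\xi_j,\eta_j\in\Lambda$ and $\xi_j\neq0$. If $p$ divides $\xi_j$, then it divides $\eta_j$, because $\mathbb F_pQ$ is a domain. After cancelling powers of $p$, we may assume $\xi_j\notin p\Lambda$.

The right Ore condition gives $\xi_2\rho_2=\xi_3\rho_3=\delta\ne0$. If $p$ divides $\delta$, then it divides $\rho_2$ and $\rho_3$. So we may assume $\delta\notin p\Lambda$.

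Let $W$ have rows $\xi_j\mathbf e_j-\eta_j\mathbf e_1$, and let $U$ have columns $\mathbf e_j^{\top}\rho_j$, for $j=2,3$. Then (4) holds. This is where we need $m\ge3$.

After multiplying $U$ on the right by an element of $Q$, we can write
$$\delta=c_0+\sum_{i=1}^tc_iq_i,\qquad c_i\in\mathbb ZN,\quad c_0\notin p\,\mathbb ZN,$$
where $1,q_1,\dots,q_t$ lie in distinct cosets of $N$. Possibly $t=0$.

### Step 2. Idempotents that turn $\delta$ into a unit of a commutative ring

Fix $1\ne z\in N$ and put $z_i=q_izq_i^{-1}$. Let $N_0\le N$ be a finitely generated subgroup of rank at least $2$ that contains $z$, all the $z_i$, and the support of $c_0$.

The completion of $\mathbb ZN_0$ is the product of its completed local rings at its maximal ideals $\mathfrak m$. Let $e_{\mathfrak m}\in\widehat\Lambda$ be the image of the identity element of the factor at $\mathfrak m$. Put
$$A_{\mathfrak m}=e_{\mathfrak m}\overline{\mathbb ZN}\subset\widehat\Lambda .$$
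This is a commutative ring with identity $e_{\mathfrak m}$. For $y\in\mathbb ZN_0$, the element $e_{\mathfrak m}y$ is a unit of $A_{\mathfrak m}$ if $y\notin\mathfrak m$, and its powers tend to $0$ if $y\in\mathfrak m$.

**Claim.** *There is an infinite set $\mathcal M$ of maximal ideals of $\mathbb ZN_0$, all containing $p$, such that $e_{\mathfrak m}\delta e_{\mathfrak m}$ is a unit of $A_{\mathfrak m}$ for every $\mathfrak m\in\mathcal M$.*

*Proof.* The Laurent polynomial $c_0$ is nonzero modulo $p$. So there is a character $\psi:N_0\to\overline{\mathbb F}_p^{\times}$ with $\psi(c_0)\ne0$. Let $n$ be the order of $\psi$. By $(*)$, there is a homomorphism $\mu:N_0\to\mathbb Z$ with $\mu(z)\ne0$ and $\mu(z_i)=0$ for $1\le i\le t$.

For $\zeta\in\overline{\mathbb F}_p^\times$, put $\psi_\zeta(x)=\psi(x)\zeta^{\mu(x)}$. Then $\psi_\zeta(c_0)$ is a Laurent polynomial in $\zeta$ that does not vanish at $\zeta=1$. Hence, for all but finitely many $\zeta$, the maximal ideal $\mathfrak m=\ker(\psi_\zeta:\mathbb ZN_0\to\overline{\mathbb F}_p)$ satisfies
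$$c_0\notin\mathfrak m,\qquad y:=z^n-1\notin\mathfrak m,\qquad y_i:=z_i^n-1\in\mathfrak m\quad(1\le i\le t).$$
We obtain infinitely many ideals in this way, since the orders of the elements $\psi_\zeta(z)$ are unbounded.

For such an ideal write $e=e_{\mathfrak m}$. Since $q_iy=y_iq_i$, we have
$$eq_ie=eq_i\,y^\nu(ey)^{-\nu}=e\,y_i^\nu\,q_i\,(ey)^{-\nu}\longrightarrow0\qquad(\nu\to\infty).$$
So $eq_ie=0$. Since $e$ commutes with every $c_i$, it follows that $e\delta e=ec_0$, which is a unit of $A_{\mathfrak m}$. ∎

### Step 3. The choice of $Q_1$ and $\omega$

The group $\bar\Phi$ is residually a finite $3$-group [Gr]. Choose a finite $3$-group quotient $\bar\Phi\to P$ that is injective on the union of the supports of the Fox derivatives of a finite generating set of $N_0$. Put $Q_1=\ker(Q\to P)$. This subgroup contains $N$. We use the notation of §4 for this $Q_1$.

On $Q_1$, the Fox derivatives reduced to $\mathbb ZP$ define a homomorphism $Q_1\to(\mathbb ZP)^k$. By the choice of $P$, it is injective on $N_0$. Hence $\theta$ is injective on $N_0$.

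The group $\Pi=Q/Q_1$ has odd order and acts on $L$ by conjugation. The invariant subspace $V=\theta(N)\otimes\mathbb Q$ has dimension at least $2$. Let $\chi$ be its character. Since squaring is a bijection of $\Pi$,
$$\dim\Big(\bigwedge\nolimits^2V^*\Big)^\Pi=\frac1{2|\Pi|}\sum_{g\in\Pi}\big(\chi(g)^2-\chi(g^2)\big)=\tfrac12\big(\langle\chi,\chi\rangle-\langle\chi,1\rangle\big)>0 .$$
So $V$ has a nonzero invariant alternating form. Extend it by zero on an invariant complement and clear denominators. We obtain a $\Pi$-invariant alternating form $\omega:L\times L\to\mathbb Z$ and elements $u,v\in N$ with
$$\omega(\theta u,\theta v)\ne0 .$$

On $\overline{\mathbb ZN}$, the representation $\beta$ is diagonal. Its diagonal entries are ring homomorphisms $\beta_1,\dots,\beta_d$, with $\beta_j(x)=\theta(t_jxt_j^{-1})$ for $x\in N$.

### Step 4. Elements of the congruence kernel

We show that for each $\mathfrak m\in\mathcal M$,
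$$\Xi_{\mathfrak m}:=\sum_{j=1}^d\{\beta_j(u),\beta_j(v)\}_{\beta_j(e_{\mathfrak m})}\ \in\ \kappa(C(G)).\tag{5}$$

Write $e=e_{\mathfrak m}$, $A=A_{\mathfrak m}$ and $c=e\delta e\in A^\times$. Let $a_1,\dots,a_{18}\in A$ be the coefficients of the word (2) for the symbol $\{eu,ev\}$ over $A$. Let $E_s$ be the $2\times2$ matrix unit in position $(i_s,j_s)$. Since symbols lie in $K_2$,
$$\prod_s(eI_2+a_sE_s)=eI_2.\tag{6}$$

Choose sequences in $\Lambda$ with $e_\nu\to e$ and $\lambda_{s,\nu}\to a_sc^{-1}$. Put
$$U_\nu=Ue_\nu,\qquad W_\nu=e_\nu W,\qquad \delta_\nu=e_\nu\delta e_\nu .$$
Then $W_\nu\sigma=0$, $W_\nu U_\nu=\delta_\nu I_2$ and $\delta_\nu\to c$. Define
$$g_\nu=\prod_s\big(1+U_\nu\,\lambda_{s,\nu}E_s\,W_\nu\big).$$
Each factor fixes $\sigma$ and differs from $1$ by a matrix of square zero. Hence $g_\nu\in\mathcal I$.

*The sequence $(g_\nu)$ is null.* Let $X_\nu\in M_2(\Lambda)$ be the ordered product of the matrices $\lambda_{s,\nu}E_s$ under the associative operation $X\circ Y=X+Y+X\delta_\nu Y$. Then
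$$g_\nu=1+U_\nu X_\nu W_\nu,\qquad 1+X_\nu\delta_\nu=\prod_s(1+\lambda_{s,\nu}\delta_\nu E_s).\tag{7}$$
The entries of $X_\nu$ are fixed noncommutative polynomials, without constant term, in $\delta_\nu$ and the $\lambda_{s,\nu}$. So $X_\nu$ converges to some $X\in M_2(A)$. By (6) and (7), we have $Xc=0$. Hence $X=0$, and $(g_\nu)$ is null.

*Its invariant.* Fix $n$ and let $\nu$ be large. Then $\beta(X_\nu)\equiv0\pmod{\mathfrak b_n}$. By Lemma 2(b) and (7),
$$\kappa_n(g_\nu)=[\beta(1+X_\nu W_\nu U_\nu)]_n=\Big[\prod_s\beta(1+\lambda_{s,\nu}\delta_\nu E_s)\Big]_n .$$
The factors on the right are block elementary matrices of size $2d$. Modulo $\mathfrak b_n$, the off-diagonal block of the $s$-th factor is $\beta(a_s)=\operatorname{diag}(\beta_j(a_s))$. Index rows and columns by $\{1,2\}\times\{1,\dots,d\}$. By (K3), $\kappa_n(g_\nu)$ is the image under $\partial$ of
$$\prod_s\prod_j\mathsf x_{(i_s,j),(j_s,j)}\big(\beta_j(a_s)\big)=\prod_j\prod_s\mathsf x_{(i_s,j),(j_s,j)}\big(\beta_j(a_s)\big)\ \in St(\bar B),\qquad \bar B=B/\mathfrak b_n .$$
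The two products agree because letters with different $j$ have disjoint indices and so commute.

Fix $j$ and put $\varepsilon=\beta_j(e)$. In the decomposition $St(\bar B)=St(\varepsilon\bar B)\times St((1-\varepsilon)\bar B)$, the $j$-th factor of the last product is $(\{\varepsilon\beta_j(u),\varepsilon\beta_j(v)\},1)$. This equals the symbol $\{1-\varepsilon+\varepsilon\beta_j(u),\,1-\varepsilon+\varepsilon\beta_j(v)\}$. So $\kappa_n(g_\nu)$ is the $n$-th component of $\Xi_{\mathfrak m}$. Proposition 4 now gives (5).

### Step 5. Infinite rank

By Lemma 3 and the invariance of $\omega$,
$$\ell(\Xi_{\mathfrak m})=2\,\omega(\theta u,\theta v)\,\tau_{\mathfrak m},\qquad\text{where }\ \tau_{\mathfrak m}=\sum_{j=1}^d\beta_j(e_{\mathfrak m}).$$
Write $\widehat B=\prod_{\mathfrak n}\widehat B_{\mathfrak n}$, the product over the maximal ideals of $B$. Each factor has characteristic zero. The $\mathfrak n$-coordinate of $\tau_{\mathfrak m}$ is the number of indices $j$ such that $\mathfrak n$ pulls back to $\mathfrak m$ under $\beta_j:\mathbb ZN_0\to B$. In particular, $\tau_{\mathfrak m}\in\prod_{\mathfrak n\ni p}\mathbb Z_p$. We note two facts.

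* Each $\tau_{\mathfrak m}$ is nonzero. Indeed, $\beta_1=\theta$ is injective on $N_0$, so it makes $B$ a free $\mathbb ZN_0$-module. Hence some $\mathfrak n$ lies over $\mathfrak m$.
* For each $\mathfrak n$, at most $d$ of the $\tau_{\mathfrak m}$ have nonzero $\mathfrak n$-coordinate.

Suppose the $\mathbb Q_p$-span of $\{\tau_{\mathfrak m}:\mathfrak m\in\mathcal M\}$ were finite-dimensional. Then the projection to some finite set of coordinates would be injective on it. This contradicts the two facts, since $\mathcal M$ is infinite.

Passing to the quotient by $\widehat{\mathbb Z}$ lowers $\mathbb Z_p$-ranks by at most one. So the Sylow $p$-subgroup of $\ell\kappa(C(G))$ has infinite rank. It is torsion-free by Lemma 3. A torsion-free abelian pro-$p$ group is a product of copies of $\mathbb Z_p$, since its Pontryagin dual is divisible. Therefore $C(G)$ maps onto $\mathbb Z_p^{\mathbb N}$. This proves Theorem A. ∎

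## 6. Proof of Theorem B

Now let $m\ge4$ and $R=F'$, so that $G=\Phi_{m,2}$. Take $Q_1=Q=L=\mathbb Z^m$. Then $\Lambda=B=\mathbb Z[x_1^{\pm1},\dots,x_m^{\pm1}]$, the map $\beta$ is the identity, and $\mathcal I$ is the group of IA-automorphisms. By (3), it suffices to prove that
$$\kappa:C(G)\to\mathcal K(L)$$
is bijective.

### Notation and tools

For $0\le k\le m$, let $B_k=\mathbb Z[x_1^{\pm1},\dots,x_k^{\pm1}]$. Let $\pi_k:B\to B_k\subset B$ be the retraction that sends $x_j$ to $1$ for $j>k$. It maps each $\mathfrak b_n$ into itself, so it acts on $S_n$.

Put $\mathbf k_{ij}=\sigma_i\mathbf e_j-\sigma_j\mathbf e_i\in M$. Any subset of the $\sigma_i$ is a regular sequence. Hence the elements of $M$ with zero $k$-th coordinate are spanned over $B$ by the $\mathbf k_{ij}$ with $i,j\ne k$.

We use the following consequence of the Artin–Rees lemma.

> **(AR)** Let $V=Bv_1+\dots+Bv_t\subset B^s$. If $w_\nu\in V$ and $w_\nu\to0$, then $w_\nu=\sum_i a_{i,\nu}v_i$ with all $a_{i,\nu}\to0$. In particular, $\sigma_ia_\nu\to0$ implies $a_\nu\to0$.

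Indeed, for each $n$ there is $j$ with $\mathfrak b_n^jB^s\cap V\subset\mathfrak b_nV$, and $\mathfrak b_n^j$ has finite index in $B$.

For each $i$ there is an embedding $\iota_i:GL_{m-1}(B,\sigma_iB)\to\mathcal I$. With rows and columns indexed by $\{1,\dots,m\}\setminus\{i\}$, it is given by
$$\iota_i(1+\sigma_iX)=1+\sum_{j,k\ne i}X_{jk}\,\mathbf e_j^\top\mathbf k_{ik}.$$
The right side is $1+UXW$, where $U$ has columns $\mathbf e_j^\top$ and $W$ has rows $\mathbf k_{ik}$, so that $WU=\sigma_iI$. By (AR) and Lemma 2(b), if $(h_\nu)$ is null then so is $(\iota_i(h_\nu))$, and for each $n$,
$$[\iota_i(h_\nu)]_n=[h_\nu]_n\quad\text{for large }\nu.\tag{8}$$

We quote one result of Ben-Ezra.

**Lemma 5** ([B2, Lemma 7.1]). *Let $m\ge4$, $1\le i\le m$ and $n\ge1$. Then $\iota_i$ maps $GL_{m-1}(B,\sigma_iB)\cap E_{m-1}(B,\mathfrak b_{n^2})$ into the subgroup of $\mathcal I$ generated by all $n$-th powers.*

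Call a null sequence $(h_\nu)$ *K-trivial* if, for each $n$, we have $[h_\nu]_n=0$ for large $\nu$. Call a sequence in $\mathcal I$ *negligible* if it tends to $1$ in $\widehat\Gamma$. Negligible sequences form a normal subgroup of the group of null sequences in $\mathcal I$. They are K-trivial, because each $\ker\kappa_n$ has finite index in $\Gamma$. We shall prove the converse.

**Lemma 6.** *The following sequences are negligible.*

(a) *$\gamma^{n_\nu}$, where $\gamma\in\mathcal I$ is fixed and the integers $n_\nu$ tend to $0$ in $\widehat{\mathbb Z}$.*

(b) *$1-\sigma v_\nu$, where $v_\nu\in M$ and $v_\nu\to0$.*

(c) *$\iota_i(h_\nu)$, where $(h_\nu)$ is a K-trivial null sequence in $GL_{m-1}(B,\sigma_iB)$.*

(d) *$1+\mathbf e_k^\top v_\nu$, where $v_\nu\in M$ has zero $k$-th coordinate and $v_\nu\to0$.*

*Proof.* Part (a) is clear.

(b) Write $v_\nu=Df_\nu$ with $f_\nu\in G'$. Then $1-\sigma v_\nu$ is the Jacobian of conjugation by $f_\nu$. Apply Lemma 1(b).

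(c) The determinant of $h_\nu$ is a unit congruent to $1$ modulo $\sigma_i$, so it equals $x_i^{n_\nu}$. It tends to $1$, so $n_\nu\to0$ in $\widehat{\mathbb Z}$. By (a), applied to $\iota_i(\operatorname{diag}(x_i,1,\dots,1))$, we may assume $\det h_\nu=1$. Let $H\lhd\Gamma$ have finite index $n$. By Lemma 2(c), $h_\nu\in E_{m-1}(B,\mathfrak b_{n^2})$ for large $\nu$. Then $\iota_i(h_\nu)\in H$ by Lemma 5.

(d) By (AR), this sequence is a product of finitely many sequences $1+a_\nu\mathbf e_k^\top\mathbf k_{ij}$, with $i,j,k$ distinct and $a_\nu\to0$. Each of these is the image under $\iota_i$ of a null sequence of elementary matrices. Apply (c). ∎

### Factorization

In the next lemma, it is essential that the $k$-th factor involves only the first $k$ variables.

**Lemma 7.** *Modulo negligible sequences, every null sequence in $\mathcal I$ has the form*
$$\iota_m(h_{m,\nu})\cdots\iota_1(h_{1,\nu}),$$
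*where $(h_{k,\nu})_\nu$ is a null sequence in $GL_{m-1}(B_k,\sigma_kB_k)$ for each $k$.*

*Proof.* We suppress the index $\nu$. Every $g\in\mathcal I$ satisfies $\pi_0(g)=1$, since $M$ is spanned by the $\mathbf k_{ij}$. Also $\pi_m$ is the identity. So it suffices to prove the following step for $k=1,\dots,m$:

> If $g$ is null and $\pi_{k-1}(g)=1$, then modulo negligible sequences $g=g''\iota_k(h)$, where $h$ is null in $GL_{m-1}(B_k,\sigma_kB_k)$ and $g''$ is null with $\pi_k(g'')=1$.

Write $\pi_k(g)=1+\sigma_kX$ with $X\in M_m(B_k)$. By (AR), $X\to0$. Put
$$s=\pi_k(\sigma)=(\sigma_1,\dots,\sigma_k,0,\dots,0)^\top.$$
Then $Xs=0$. Let $w$ be the $k$-th row of $X$, and put $\bar w=\pi_{k-1}(w)$. Then $\sum_{j<k}\bar w_j\sigma_j=0$. The map $g\mapsto\bar w$ is additive on the group $\{g\in\mathcal I:\pi_{k-1}(g)=1\}$.

*First, we arrange that $\bar w_j=0$ for all $j\ne k$.* For $l>k$, write
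$$\bar w_l=n_l+\sum_{j<k}b_{lj}\sigma_j,\qquad\text{where } n_l=\pi_0(w_l),\quad b_{lj}\sigma_j=\pi_j(w_l)-\pi_{j-1}(w_l).$$
All the $n_l\in\mathbb Z$ and $b_{lj}\in B_j$ tend to $0$. Put
$$v=\sum_{j<k}\bar w_j\mathbf e_j+\sum_{j<k<l}b_{lj}\mathbf k_{jl}.$$
This row lies in $M$, has zero $k$-th coordinate, and tends to $0$.

For $l>k$, let $\gamma_l=1+\mathbf e_k^\top\mathbf k_{lk}$. This is the automorphism that sends $x_k$ to $x_lx_kx_l^{-1}$ and fixes the other generators. It satisfies $\pi_k(\gamma_l)=1-\sigma_k\mathbf e_k^\top\mathbf e_l$. Multiply $g$ by
$$(1-\sigma_k\mathbf e_k^\top v)\prod_{l>k}\gamma_l^{\,n_l}.$$
This sequence is negligible by Lemma 6(a) and (d), and $\pi_{k-1}$ sends it to $1$. The multiplication replaces $\bar w$ by
$$\bar w-\pi_{k-1}(v)-\sum_{l>k}n_l\mathbf e_l=\bar w_k\mathbf e_k .$$
So we may assume that $w_j=\sigma_kb_j$ for all $j\ne k$, with $b_j\in B_k$ and $b_j\to0$.

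*Next, we clear the $k$-th row.* Put $v'=\sum_{j\ne k}b_j\mathbf k_{kj}\in M$. The rows $\pi_k(v')$ and $w$ agree outside the $k$-th coordinate, and both annihilate $s$. Hence they are equal.

Put $g'=g(1-\sigma v')=g-\sigma v'$. By Lemma 6(b), it differs from $g$ by a negligible sequence. We have
$$\pi_k(g')=1+\sigma_kX-sw .$$
The $k$-th row of this matrix is $\mathbf e_k$. Let $h$ be the matrix obtained by deleting its $k$-th row and column. Then $h$ is invertible over $B_k$ and null. Also $h\equiv1\pmod{\sigma_k}$, because $\sigma_k$ divides $w_j$ for $j\ne k$.

The matrices $\pi_k(g')$ and $\pi_k(\iota_k(h))$ agree outside the $k$-th column, and both fix $s$. Hence they are equal, and $g''=g'\iota_k(h)^{-1}$ is as required. ∎

**Lemma 8.** *Every K-trivial null sequence in $\mathcal I$ is negligible.*

*Proof.* Factor the sequence as in Lemma 7, and fix $n$. Negligible sequences are K-trivial, so (8) gives
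$$\sum_{k=1}^m[h_{k,\nu}]_n=0\quad\text{for large }\nu.$$
The retraction $\pi_j$ fixes $h_{k,\nu}$ for $k\le j$ and sends it to $1$ for $k>j$. Applying it gives $\sum_{k\le j}[h_{k,\nu}]_n=0$ for every $j$. So each sequence $(h_{k,\nu})_\nu$ is K-trivial, and Lemma 6(c) applies. ∎

### Injectivity of $\kappa$

Let $c\in C(G)$ satisfy $\kappa(c)=0$. We have $\widehat\Gamma/\overline{\mathcal I}=\widehat{GL_m(\mathbb Z)}$, and this group embeds in $GL_m(\widehat{\mathbb Z})$ by the CSP for $\mathbb Z^m$. Hence $c\in\overline{\mathcal I}$.

Let $H\le\Gamma$ have finite index. Choose a cofinal descending chain $(K_\nu)$ of finite-index characteristic subgroups of $G$, and put
$$H_\nu=H\cap\Gamma[K_\nu]\cap\bigcap_{n\le\nu}\ker\kappa_n .$$
The open set $c\,\overline{H_\nu}$ contains the image of some $g_\nu\in\mathcal I$. Then $g_\nu\in\Gamma[K_\nu]$, and $\kappa_n(g_\nu)=0$ for $n\le\nu$. So $(g_\nu)$ is null and K-trivial.

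By Lemma 8, $g_\nu\in H$ for large $\nu$, and therefore $c\in\overline H$. Since $H$ was arbitrary, $c=1$.

### Surjectivity of $\kappa$

Let $\xi=(\xi_n)\in\mathcal K(L)$. By Lemma 2(c), choose $h_\nu\in SL_{m-1}(B,\mathfrak b_{\nu!})$ representing $\xi_{\nu!}$. The matrices
$$h_{k,\nu}=\pi_k(h_\nu)\,\pi_{k-1}(h_\nu)^{-1}\in SL_{m-1}(B,\sigma_kB)$$
form null sequences, and $h_\nu=h_{m,\nu}\cdots h_{1,\nu}\,\pi_0(h_\nu)$. The last factor has trivial class, because $SK_1(\mathbb Z,n\mathbb Z)=0$ for all $n$ [BMS].

By (8), the null sequence $g_\nu=\iota_m(h_{m,\nu})\cdots\iota_1(h_{1,\nu})$ satisfies $\kappa_n(g_\nu)=\xi_n$ for each $n$ and all large $\nu$. By Proposition 4, $\xi$ lies in the image of $\kappa$.

Thus $\kappa$ is a continuous bijective homomorphism of profinite groups, and so an isomorphism. This proves Theorem B. ∎
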